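\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{X_0^+(p)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ha}{\widehat{\alpha}}

\begin{document}

\title[Weierstrass points on $X_0^+(p)$ modulo powers of $p$]{Weierstrass points on $X_0^+(p)$ and supersingular $j$-invariants modulo powers of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treneer related the Weierstrass points of $\X$ to supersingular $j$-invariants by a congruence modulo $p$, under a ``good basis'' hypothesis. We prove the congruence for every prime, after clearing an explicit denominator which is trivial exactly when her hypothesis holds, and we give a formula for its undetermined factor. We extend the supersingular divisibility to higher powers of $p$, with asymptotically optimal exponents, and show that the Weierstrass points become uniformly distributed along the supersingular annuli as $p\to\infty$. A coprimality statement suggested by Treneer is shown to fail for $p=149$.
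\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemann surface of genus $g\geq 2$, and let $\mathcal{H}^1(M)$ be its space of holomorphic differentials. At any point $Q\in M$, the nonzero elements of $\mathcal{H}^1(M)$ have exactly $g$ different orders of vanishing $n_1<\dots<n_g$. The \emph{weight} of $Q$ is
\[\wt(Q):=\sum_{i=1}^g(n_i-i+1),\]
and the points of positive weight are the \emph{Weierstrass points} of $M$. Their weights add up to $g^3-g$.

On modular curves these points have arithmetic meaning. For a prime $p$, let $S_p(x)\in\F_p[x]$ be the monic squarefree polynomial whose roots are the supersingular $j$-invariants. Following work of Ogg \cite{Ogg} and Rohrlich \cite{Roh}, Ahlgren and Ono \cite{AO} proved that
\[\prod_{Q\in Y_0(p)}(x-j(Q))^{\wt(Q)}\equiv S_p(x)^{g_p(g_p-1)}\pmod p,\]
where $g_p$ is the genus of $X_0(p)$. There are versions for higher order Weierstrass points, due to Ahlgren and Papanikolas \cite{AP}, and for certain composite levels, due to El-Guindy \cite{ElG}.

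Our subject is the quotient $\X$ of $X_0(p)$ by the Atkin--Lehner involution $w_p$. From now on $g$ denotes the genus of $\X$. We assume that $g\geq2$, since otherwise there are no Weierstrass points. Write $Q\mapsto\overline Q$ for the quotient map and $e(Q)\in\{1,2\}$ for its ramification index, and put
\[\cF_p(x):=\prod_{Q\in Y_0(p)}(x-j(Q))^{e(Q)\wt(\overline Q)}.\]
Factor $S_p=S_p^{(l)}S_p^{(q)}$, where $S_p^{(l)}$ collects the linear factors over $\F_p$. The remaining factor is a product of $g$ monic irreducible quadratics,
\[S_p^{(q)}(x)=s_1(x)\cdots s_g(x).\]
We identify $\mathcal{H}^1(\X)$ with the space $S_2^+(p)$ of $w_p$-invariant cusp forms of weight $2$ on $\Gamma_0(p)$. It is said to have a \emph{good basis} if its basis in reduced echelon form, with respect to $q$-expansions, has $p$-integral coefficients. Treneer \cite[Theorem 1.2]{Tre} obtained the following result.

\begin{thm}[Treneer]\label{treneer}
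If $\mathcal{H}^1(\X)$ has a good basis, then $\cF_p(x)\in\Z_{(p)}[x]$, and for some $H(x)\in\F_p[x]$ we have
\[\cF_p(x)\equiv S_p^{(q)}(x)^{g(g-1)}H(x)^2\pmod p.\]
\end{thm}

She verified the hypothesis for $p<3200$. On the basis of computations she also suggested that $H(x)$ is always coprime to $S_p(x)$.

Our first theorem needs no hypothesis on $p$, and it identifies $H(x)$. Let $c_1<\dots<c_g$ be the orders at $q=0$ of the nonzero forms in $S_2^+(p)$. Let $f_i=\sum_n a_n(f_i)q^n$, for $1\leq i\leq g$, be any $\Z_{(p)}$-basis of $S_2^+(p)\cap\Z_{(p)}[[q]]$. With $v$ the valuation on $\C_p$ for which $v(p)=1$, set
\[\nu_p:=v\bigl(\det(a_{c_l}(f_i))_{i,l}\bigr),\qquad \cF_p^*(x):=p^{(p+1)\nu_p}\cF_p(x).\]
Finally, define the Wronskian
\[W_p(x):=\det\left(\frac{d^{l-1}}{dx^{l-1}}\,\frac{S_p^{(q)}(x)}{s_i(x)}\right)_{1\leq i,l\leq g}\in\F_p[x].\]

\begin{thm}\label{main}
For every prime $p$ with $g\geq2$, we have $W_p\neq0$ and $\cF_p^*(x)\in\Z_{(p)}[x]$, and
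\[\cF_p^*(x)\equiv S_p^{(q)}(x)^{g(g-1)}H(x)^2\pmod p,\]
where $H=cW_p$ for some $c\in\F_p^\times$. Moreover $\deg W_p\leq g(g-1)-\wt(\infty)$, and the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\mathcal{H}^1(\X)$ has a good basis;
\item $\nu_p=0$;
\item $\cF_p(x)\in\Z_{(p)}[x]$;
\item $\deg W_p=g(g-1)-\wt(\infty)$.
\end{enumerate}
\end{thm}

\begin{note}
Thus the good basis condition says precisely that the monic polynomial $\cF_p$ has no $p$ in its denominators, and it plays no role in the congruence. We do not decide whether $\nu_p=0$ for all $p$. None of our results depends on the answer.
\end{note}

The divisibility in Theorem \ref{main} is the first of a sequence. Fix any monic lift $\widehat S(x)\in\Z_p[x]$ of $S_p^{(q)}(x)$. All implied constants in this paper are absolute.

\begin{thm}\label{higher}
For $0\leq n\leq g-1$, let $\ell_p(n)$ be the largest integer $\ell$ such that $\widehat S(x)^{\ell}$ divides $\cF_p^*(x)$ modulo $p^{1+n(n+1)/2}$. Then
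\[g(g-1-n)\leq \ell_p(n)\leq g(g-1-n)+O(g^2p^{-1/6}).\]
\end{thm}

For instance, $\widehat S^{\,g(g-2)}$ divides $\cF_p^*$ modulo $p^2$, and when $g\geq 3$, $\widehat S^{\,g(g-3)}$ divides it modulo $p^4$. The upper bound comes from measuring how close the Weierstrass points are to the supersingular $j$-invariants. Let $\Sigma$ be the set of the $2g$ roots of $S_p^{(q)}$. For $\alpha\in\Sigma$, let $\ha$ be the root of $\widehat S$ lifting $\alpha$, and let $N_\alpha(t)$ be the number of roots $\xi\in\C_p$ of $\cF_p$, counted with multiplicity, such that $v(\xi-\ha)>t$. A congruence modulo $p$ only sees $N_\alpha(0)$.

\begin{thm}\label{equi}
Uniformly for $0\leq t\leq 1$, we have
\[\frac1{2g}\sum_{\alpha\in\Sigma}\left|\frac{N_\alpha(t)}{g^2}-(1-t)\right|=O(p^{-1/6}).\]
In particular, as $p\to\infty$ the numbers $v(\widehat S(\xi))$, where $\xi$ runs over the roots of $\cF_p$ with multiplicity, become uniformly distributed in $[0,1]$.
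\end{thm}

The formula for $H$ also settles the question of coprimality.

\begin{thm}\label{counter}
The space $\mathcal{H}^1(X_0^+(149))$ has a good basis, and for $p=149$ the polynomials $H(x)$ and $S_p^{(l)}(x)$ have the common factor $x-30$.
\end{thm}

We work on the semistable model of $\X$, and some of the geometric ideas have well-known antecedents. Over $\C$, Lax and Widland \cite{Lax1,Lax2,WL} studied Weierstrass points of nodal curves through Wronskians of dualizing differentials; in their theory a node has weight at least $g(g-1)$. Slopes of Wronskians along non-Archimedean annuli were studied by Amini \cite{Am} and by Amini, Gierczak and Richman \cite{AGR}, and Lemma \ref{minors} below is a version of their slope formula. The equidistribution theorem of \cite{Am} concerns line bundles of growing degree on a fixed curve. In Theorem \ref{equi} the curve varies and the bundle is the canonical one, and we need arithmetic information on the position of the nodes. We obtain it by Stepanov's method \cite{Ste}.

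Section \ref{modelsec} recalls the reduction of $\X$, and Section \ref{basissec} constructs an integral basis of differentials. In Section \ref{annulisec} we study its Wronskian near the nodes. Section \ref{stepsec} bounds the number of supersingular points on a plane curve. Theorems \ref{main}, \ref{higher} and \ref{equi} are proved in Section \ref{mainsec}, and Theorem \ref{counter} in Section \ref{exsec}.

\section{Modular curves modulo $p$}\label{modelsec}

Put $k=\overline{\F}_p$, let $R\subset\C_p$ be its ring of Witt vectors, and fix an embedding $\overline{\Q}\subset\C_p$. We abbreviate $S:=S_p^{(q)}$. Since $g\geq 2$, we have $p\geq5$.

Let $\cX$ be the Deligne--Rapoport model of $X_0(p)$. It is flat and projective over $\Z_{(p)}$, and both $w_p$ and $j:X_0(p)\to\mathbb{P}^1$ extend to it. We use the following facts from \cite[VI.6, VII.2]{DR}.
\begin{enumerate}[(i)]
\item The fiber $\cX_k$ is the reduced union of two projective lines $C_\infty$ and $C_0$, which $w_p$ interchanges. On $C_\infty$, the function $j$ restricts to a coordinate $x$, and $j\circ w_p$ restricts to $x^p$.
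\item The two lines cross transversally at one point $Q_\alpha$ for each supersingular $j$-invariant $\alpha$, and nowhere else. We have $j(Q_\alpha)=\alpha$ and $w_pQ_\alpha=Q_{\alpha^p}$.
\item If $\alpha\neq0,1728$, the completed local ring of $\cX_R$ at $Q_\alpha$ is isomorphic to $R[[u,u']]/(uu'-p)$.
\item The cusp $\infty$ reduces to $C_\infty$, and the completion of $\cX$ along it is given by $\Z_{(p)}[[q]]$.
\end{enumerate}

Let $\cX^+:=\cX/w_p$. As $p$ is odd, forming the quotient commutes with base change. The quotient map is \'etale away from the fixed points, so (iii) for $\alpha\in\Sigma$ and (iv) also describe $\cX^+$. If $\alpha\in\F_p$, then $w_p$ exchanges the two branches at $Q_\alpha$, and the image of $Q_\alpha$ is a smooth point. Hence \emph{$\cX_k^+$ is the $x$-line with $\alpha$ and $\alpha^p$ glued into a node for each $\alpha\in\Sigma$.} This description is well known; see \cite[Section 3]{Tre} or \cite{BW}.

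The number of nodes is the arithmetic genus, which explains why $\deg S=2g$. There are exactly $\lfloor p/12\rfloor$ supersingular $j$-invariants other than $0$ and $1728$, so
\begin{equation}\label{gsmall}
g\leq p/24.
\end{equation}

\section{An integral basis for $\mathcal{H}^1(\X)$}\label{basissec}

Write $\theta:=q\,d/dq$ and $P_i:=S/s_i$. The $P_i$ are linearly independent polynomials of degree $2g-2$. Let $\Lambda$ be the module of global sections of the relative dualizing sheaf of $\cX^+$ over $\Z_{(p)}$.

\begin{lem}\label{basis}
There is a basis $\omega_1,\dots,\omega_g$ of $\Lambda$ such that $\omega_i$ reduces to $P_i(x)\,dx/S(x)$. If $\omega_i=f_i\,dq/q$, then $f_1,\dots,f_g$ is a $\Z_{(p)}$-basis of $S_2^+(p)\cap\Z_{(p)}[[q]]$.
\end{lem}

\begin{proof}
Since $\cX^+$ is a flat projective family of connected nodal curves, $\Lambda$ is free of rank $g$, and $\Lambda/p\Lambda$ is the space of dualizing differentials of the special fiber (see \cite[I.2]{DR}). These are the differentials on the $x$-line which are regular outside $\Sigma$ and have at most simple poles, with opposite residues, at each pair $\alpha,\alpha^p$. The $dx/s_i(x)$ form a basis of this space, and we lift it to $\Lambda$.

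By (iv), the $f_i$ lie in $\Z_{(p)}[[q]]$. Their reductions $\overline f_i=P_i(j)\,\theta j/S(j)$ are linearly independent in $\F_p[[q]]$. So a rational combination of the $f_i$ is $p$-integral only if its coefficients are.
\end{proof}

We keep this basis from now on. For a derivation $\delta$, put $W_\delta(h_1,\dots,h_g):=\det(\delta^{l-1}h_i)$, and let $\gamma:=g(g+1)/2$. If $\eta$ is a nonzero local differential and $\delta h=dh/\eta$, then
\[\mathcal{W}:=W_\delta(\omega_1/\eta,\dots,\omega_g/\eta)\,\eta^{\gamma}\]
does not depend on $\eta$. Its divisor on $\X$ is $\sum\wt(\overline Q)\,\overline Q$. This divisor is defined over $\Q$, so $\cF_p\in\Q[x]$. The independence of $\eta$ is a formal identity, valid in every characteristic. Taking $\eta=dx$ on the special fiber, we see that $\mathcal W$ reduces to
\begin{equation}\label{reduction}
\overline{\mathcal W}=\frac{W_p(x)}{S(x)^g}\,(dx)^\gamma.
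\end{equation}

\begin{lem}\label{cusp}
We have $W_p\neq0$. Moreover, $d_\infty:=g(g-1)-\wt(\infty)-\deg W_p$ is nonnegative, and
\[W_\theta(f_1,\dots,f_g)=q^{c_1+\dots+c_g}\,U(q)\prod_{i=1}^{d_\infty}(q-q_i),\]
where $U\in\Z_p[[q]]^\times$, each $v(q_i)>0$, and $\prod_i q_i\in p^{\nu_p}\Z_p^\times$.
\end{lem}

\begin{proof}
If $g$ series have leading terms $q^{n_1},\dots,q^{n_g}$, then their Wronskian with respect to $\theta$ is
\[\prod_{i<l}(n_l-n_i)\cdot q^{n_1+\dots+n_g}+\text{higher terms}.\]
A nonzero combination of the $\overline f_i$ has the form $P(j)\,\theta j/S(j)$, and so has order $2g-1-\deg P$, which lies between $1$ and $2g-1$. By \eqref{gsmall}, the Vandermonde factor for an echelon basis of their span is nonzero in $\F_p$. Hence
\[W_\theta(\overline f_1,\dots,\overline f_g)=(\theta j)^\gamma\,W_p(j)/S(j)^g\]
is nonzero. Its order is $2g^2-\gamma-\deg W_p$.

In characteristic zero we also have $1\leq c_i\leq 2g-1$. So $W_\theta(f_1,\dots,f_g)$ has order $\sum c_i=\gamma+\wt(\infty)$, and its leading coefficient is a $p$-adic unit times $\det(a_{c_l}(f_i))$. The two orders differ by $d_\infty$. The lemma now follows from the Weierstrass preparation theorem over $\Z_p$.
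\end{proof}

\section{Wronskians and supersingular annuli}\label{annulisec}

Throughout this section we fix $\alpha\in\Sigma$. Set
\[m_\alpha:=\ord_{x=\alpha}W_p,\qquad r_\alpha:=\frac{g(g-1)}2+m_\alpha.\]
Since $W_p\in\F_p[x]$, we have $m_\alpha=m_{\alpha^p}$.

Choose $u,u'$ as in (iii), with $u'=0$ on $C_\infty$. The points $Q$ of $X_0(p)$ with $v(j(Q)-\ha)>0$ are those reducing to $Q_\alpha$. They form the annulus $0<v(u)<1$, which maps isomorphically onto its image in $\X$. The ring $\mathcal A:=R[[u,u']]/(uu'-p)$ consists of the series
\[h=\sum_{n\in\Z}b_n(h)u^n,\qquad b_n(h)\in p^{\max(0,-n)}R.\]
Let $\overline b_n(h)\in k$ be the reduction of $b_n(h)/p^{\max(0,-n)}$. For $0<t<1$, define
\[v_t(h):=\min_n\bigl(v(b_n(h))+nt\bigr),\qquad
\lambda_t(n):=\begin{cases}nt&\text{if $n\geq0$},\\ |n|(1-t)&\text{if $n<0$}.\end{cases}\]
A term of $h$ at which the minimum is attained will be called \emph{dominant}. We have
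\begin{equation}\label{lambda}
v(b_n(h))+nt\geq\lambda_t(n),\quad\text{with equality if and only if }\overline b_n(h)\neq0.
\end{equation}

The dualizing sheaf is generated at the node by $du/u=-du'/u'$, so $\omega_i=h_i\,du/u$ with $h_i\in\mathcal A$. The two branches of the node are the germs of the $x$-line at $\alpha$ and $\alpha^p$, with uniformizers $u$ and $u'$. Restricting to them gives
\begin{equation}\label{branches}
\sum_{n\geq0}\overline b_n(h_i)u^n=\phi(u)P_i(x),\qquad
\sum_{n\geq0}\overline b_{-n}(h_i)u'^{\,n}=\psi(u')P_i(x),
\end{equation}
where $\phi\in k[[u]]^\times$ and $\psi\in k[[u']]^\times$ do not depend on $i$. The derivation $\delta:=u\,d/du$ preserves $\mathcal A$. Put
\[\Omega:=W_\delta(h_1,\dots,h_g)\in\mathcal A,\qquad \varphi_\alpha(t):=v_t(\Omega),\]
so that $\mathcal W=\Omega\,(du/u)^\gamma$.

\begin{lem}\label{count}
The series $\Omega$ has exactly $2r_\alpha$ zeros in the annulus, counted with multiplicity. If $t_1,\dots,t_{2r_\alpha}$ are their valuations, then
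\begin{equation}\label{potential}
\varphi_\alpha(t)=\sum_{i=1}^{2r_\alpha}\min(t,t_i)-r_\alpha t.
\end{equation}
This extends $\varphi_\alpha$ to a concave function on $[0,1]$ with $\varphi_\alpha(0)=\varphi_\alpha(1)=0$.
\end{lem}

\begin{proof}
By \eqref{reduction}, the reduction of $\Omega$ vanishes to order $m_\alpha-g+\gamma=r_\alpha$ on each branch. By \eqref{lambda}, only terms with $|n|\leq r_\alpha$ can be dominant. It also follows that $\varphi_\alpha(t)=r_\alpha t$ for $t$ near $0$, and that $\varphi_\alpha(t)=r_\alpha(1-t)$ for $t$ near $1$. By the theory of Newton polygons, the slope of $\varphi_\alpha$ drops at $t$ by the number of zeros of valuation $t$. This gives all the assertions.
\end{proof}

For a set $I$ of $g$ integers, let $M_I:=(b_n(h_i))_{1\leq i\leq g,\,n\in I}$.

\begin{lem}\label{minors}
Each $t_i$ is a rational number with denominator at most $4g-4$. For $0<t<1$ we have
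\begin{equation}\label{minformula}
\varphi_\alpha(t)=\min_I\Bigl(v(\det M_I)+t\sum_{n\in I}n\Bigr).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lambda},
\begin{equation}\label{minorbound}
v(\det M_I)+t\sum_{n\in I}n\geq\sum_{n\in I}\lambda_t(n),
\end{equation}
with equality if and only if $\det(\overline b_n(h_i))_{n\in I}\neq0$. So locally in $t$ only finitely many $I$ matter, and the right side of \eqref{minformula} is continuous. Suppose now that $t$ is not a rational number with denominator at most $4g-4$. It suffices to show that $\Omega$ has a unique dominant term and that \eqref{minformula} holds at $t$.

Let $h$ be a nonzero $R[1/p]$-linear combination of the $h_i$. Scale it so that the coefficients of the combination are integral and not all divisible by $p$. The corresponding combination of the $P_i$ is nonzero and has degree at most $2g-2$. By \eqref{branches}, we have $\overline b_n(h)\neq0$ for some $0\leq n\leq2g-2$, and also for some $2-2g\leq n\leq0$. By \eqref{lambda}, every dominant term of $h$ has $|n|\leq2g-2$. The nonzero coefficients of $h$ have integer valuations, so our choice of $t$ makes the dominant term unique.

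Choose $I$ attaining the minimum in \eqref{minformula}, and define a column vector $(\widetilde h_n)_{n\in I}:=M_I^{-1}(h_i)_i$. By Cramer's rule,
\[\widetilde h_n=u^n+\sum_{l\notin I}\pm\frac{\det M_{(I\setminus\{n\})\cup\{l\}}}{\det M_I}\,u^l.\]
The minimality of $I$ shows that $u^n$ is a dominant term of $\widetilde h_n$. Hence it is the only one, and $|n|\leq 2g-2$. By \eqref{gsmall}, the Vandermonde determinant $V$ of the set $I$ is a $p$-adic unit. Since $v_t(\delta h)\geq v_t(h)$ for every $h$, the series $W_\delta((\widetilde h_n)_{n\in I})$ has the unique dominant term $V\prod_{n\in I}u^n$. Multiplying this series by $\det M_I$ gives $\Omega$.
\end{proof}

\begin{lem}\label{roots}
The polynomial $\cF_p$ has exactly $2r_\alpha$ roots $\xi$ with $v(\xi-\ha)>0$, and the numbers $v(\xi-\ha)$ are $t_1,\dots,t_{2r_\alpha}$.
\end{lem}

\begin{proof}
These roots are the values of $j$ at the zeros of $\Omega$. By (i), the reduction of $j-\ha\in\mathcal A$ vanishes to order $1$ on $C_\infty$ and to order $p$ on $C_0$. Evaluate the series for $j-\ha$ at a point with $v(u)=t_i$. The term with $n=1$ has valuation $t_i$, and those with $n\geq2$ have larger valuation. The terms with $-p<n\leq0$ have valuation at least $1$. By Lemma \ref{minors} and \eqref{gsmall}, those with $n\leq-p$ have valuation at least
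\[p(1-t_i)\geq p/(4g-4)>1.\]
So the sum has valuation $t_i$.
\end{proof}

We now estimate $\varphi_\alpha$ in terms of the special fiber alone. Let $\bP(x)$ be the column vector $(P_i(x))_i$, and write $\bP(x+X)=\sum_n\bP_n(x)X^n$. For $1\leq b\leq g-1$ and $a:=g-b$, define
\[D_b(x,y):=\det\bigl(\bP_0(x),\dots,\bP_{a-1}(x),\bP_0(y),\dots,\bP_{b-1}(y)\bigr)\in\F_p[x,y].\]
This polynomial has total degree at most $2g^2$, and it does not depend on $\alpha$.

\begin{prop}\label{sandwich}
For $1\leq b\leq g-1$ we have $D_b\neq0$, and
\[0\leq\varphi_\alpha(b/g)-\frac{b(g-b)}2\leq\mult_{(\alpha,\alpha^p)}D_b.\]
\end{prop}

\begin{proof}
We use the identity
\begin{equation}\label{taylor}
\bP_l(x+X)=\sum_{n\geq l}\binom nl\bP_n(x)X^{n-l}.
\end{equation}
The matrix $\bigl(\binom{a+i}{l}\bigr)_{0\leq i,l<b}$ has determinant $1$. So the coefficient of $X^{ab}$ in $D_b(x,x+X)$ is
\[\det\bigl(\bP_0(x),\dots,\bP_{g-1}(x)\bigr)=W_p(x)\Big/\prod_{l<g}l!,\]
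which is nonzero by Lemma \ref{cusp}.

Put $t=b/g$. Since $\lambda_t(a)=\lambda_t(-b)$, the $g$ smallest values of $\lambda_t$ are taken on $-b\leq n\leq a-1$. Their sum is
\[t\binom a2+(1-t)\binom{b+1}2=\frac{ab}2.\]
The lower bound follows from \eqref{minformula} and \eqref{minorbound}.

For the upper bound, let $\mu$ be the multiplicity in question, and expand $D_b(\alpha+X,\alpha^p+Y)$ using \eqref{taylor}. Some term of degree $\mu$ is nonzero. Hence there are integers $n_l\geq l$ for $0\leq l<a$ and $n_l'\geq l$ for $0\leq l<b$, with
\[\sum_l(n_l-l)+\sum_l(n_l'-l)=\mu,\]
such that the $g$ vectors $\bP_{n_l}(\alpha)$ and $\bP_{n'_l}(\alpha^p)$ are independent. Write $\mathbf b_n:=(\overline b_n(h_i))_i$. By \eqref{branches}, the vector $\bP_n(\alpha)$ lies in the span of $\mathbf b_0,\dots,\mathbf b_n$, and $\bP_n(\alpha^p)$ lies in the span of $\mathbf b_0,\dots,\mathbf b_{-n}$. Expanding by multilinearity again, we find a set $I$ of $g$ integers with $\det(\mathbf b_n)_{n\in I}\neq0$ and
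\begin{align*}
\sum_{n\in I}\lambda_t(n)&\leq t\sum_l n_l+(1-t)\sum_l n_l'\\
&\leq t\binom a2+(1-t)\binom b2+\mu\leq\frac{ab}2+\mu.
\end{align*}
Equality holds in \eqref{minorbound} for this $I$, so \eqref{minformula} completes the proof.
\end{proof}

\section{Supersingular points on plane curves}\label{stepsec}

To use Proposition \ref{sandwich}, we must show that a polynomial cannot vanish to high order at many of the points $(\alpha,\alpha^p)$. We follow Stepanov's method in the form adapted to solutions of differential equations, as in the work of Heath-Brown \cite{HB} and of Ghosh and Ward \cite{GW}.

We regard the Eisenstein series $E_2,E_4,E_6$ and the discriminant $\Delta$ as elements of $k((q))$, and embed $k(x)$ in $k((q))$ by $x\mapsto j$. We need the following facts from \cite{Ser}. Modulo $p$ we have $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$. As polynomials in $E_4$ and $E_6$ over $\F_p$, the forms $E_{p-1}$ and $E_{p+1}$ are coprime, and $E_{p-1}$ is the Hasse invariant. Therefore
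\[z_0:=\frac{E_6}{E_2E_4}=\frac{E_6E_{p-1}}{E_4E_{p+1}}\]
is a rational function of $x$ of degree at most $(p+5)/12$. It takes the value $1$ at $x=\infty$, and it vanishes at all the $\lfloor p/12\rfloor$ supersingular $j$-invariants other than $0$ and $1728$.

Consider the derivation
\[\partial:=12x(x-1728)\frac{d}{dx}=-\frac{12E_4E_6}{\Delta}\,\theta.\]
Put $G:=E_6/(E_2^2E_4)$ and $\kappa:=6912-2x(z_0-1)$. Ramanujan's identities
\[12\,\theta E_2=E_2^2-E_4,\qquad 3\,\theta E_4=E_2E_4-E_6,\qquad 2\,\theta E_6=E_2E_6-E_4^2\]
give
\begin{equation}\label{riccati}
\partial z_0=1728(1+4z_0)-x(z_0-1)^2,\qquad \partial G=\kappa G.
\end{equation}
Extend $\partial$ to two new variables $y,z$ by
\[\partial y=0,\qquad \partial z=1728(1+4z)-x(z-1)^2.\]
Then $\partial$ commutes with the substitution $(y,z)\mapsto(x^p,z_0)$. On $k[x,y,z]$ it raises the degrees in $x$ and in $z$ by at most one, and it does not raise the degree in $y$.

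\begin{lem}\label{invariant}
Suppose that $P\in k(x)[z]$ has degree $n$ with $1\leq n<p$, and that $P$ divides $\partial P$. Then $P=c(z-z_0)^n$ with $c\in k(x)$.
\end{lem}

\begin{proof}
Let $T:=z-z_0$, so that $\partial T=\kappa T-xT^2$. Write $P=cT^{n-m}U$, where $c\in k(x)$ and $U=1+u_1T+\dots+u_mT^m$ has degree $m$. Suppose that $m\geq1$. Taking logarithmic derivatives shows that $U$ divides $\partial U$. Now $\partial U$ has constant term $0$ and leading term $-mxu_mT^{m+1}$, so $\partial U=-mxTU$. Comparing coefficients of $T$ gives $\partial u_1+\kappa u_1=-mx$. By \eqref{riccati}, this says that
\[\theta(Gu_1)=\frac m{12}\cdot\frac{E_4}{E_2^2}\]
in $k((q))$. The left side has constant term $0$, while the right side has constant term $m/12\neq0$. Hence $m=0$.
\end{proof}

\begin{lem}\label{stepanov}
Let $F\in k[x,y]$ have total degree $d\geq1$, and let $Z$ be the set of supersingular $\alpha\neq0,1728$ with $F(\alpha,\alpha^p)=0$. Then $|Z|\leq32(dp)^{2/3}$.
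\end{lem}

\begin{proof}
Put $B:=\lfloor(dp)^{1/3}\rfloor$. If $B<4d$, then $p<4(dp)^{2/3}$ and there is nothing to prove. So assume that $B\geq4d$, and put $A:=\lfloor B^2/(4d)\rfloor$. Then
\[B\leq A,\qquad 4AB\leq p,\qquad A\leq\lfloor p/12\rfloor.\]

We look for a nonzero $\Phi\in k[x,y,z]$, of degree less than $A$ in $x$ and less than $B$ in each of $y$ and $z$, such that
\begin{equation}\label{conditions}
F(x,y)\ \text{ divides }\ (\partial^l\Phi)(x,y,0)\qquad(0\leq l<A).
\end{equation}
Each $(\partial^l\Phi)(x,y,0)$ lies in the space of polynomials of degree less than $2A$ in $x$ and less than $B$ in $y$. In this space the multiples of $F$ have codimension at most
\[2AB-(2A-d)(B-d)\leq3dA.\]
So \eqref{conditions} imposes at most $3dA^2$ linear conditions on $AB^2\geq4dA^2$ unknowns, and $\Phi$ exists.

We claim that $\Psi(x):=\Phi(x,x^p,z_0)$ is nonzero. If not, some irreducible factor $\Phi_1$ of $\Phi$ is killed by the substitution, and then so is $\partial\Phi_1$. A nonzero element of $k[x,y]$ of degree less than $p$ in $x$ stays nonzero when $y=x^p$. Therefore $\Phi_1$ has some degree $n\geq1$ in $z$. For the same reason the resultant of $\Phi_1$ and $\partial\Phi_1$ with respect to $z$ vanishes, since it is killed by the substitution and has degree less than $2AB<p$ in $x$. Hence $\Phi_1$ divides $\partial\Phi_1$. Choose $y_0\in k$ such that $\Phi_1(x,y_0,z)$ still has degree $n$ in $z$. By Lemma \ref{invariant}, it equals $c(x)(z-z_0)^n$. Its two leading coefficients then express $z_0$ as a quotient of polynomials of degree less than $A$. This is impossible, since $z_0$ is nonzero and has at least $\lfloor p/12\rfloor\geq A$ zeros. The claim follows.

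Let $\alpha\in Z$. Since $z_0(\alpha)=0$, condition \eqref{conditions} gives $(\partial^l\Psi)(\alpha)=0$ for $0\leq l<A$. As $A<p$ and $\alpha\neq0,1728$, the function $\Psi$ vanishes at $\alpha$ to order at least $A$. On the other hand, its pole at $\infty$ has order at most $pB$, and its other poles have total order at most $B(p+5)/12\leq pB$. Using $A\geq B^2/(8d)$ and $B\geq(dp)^{1/3}/2$, we obtain
\[|Z|\leq\frac{2pB}{A}\leq\frac{16dp}{B}\leq32(dp)^{2/3}.\qedhere\]
\end{proof}

Taking $F=x-y$ recovers the familiar fact that $g\sim p/24$. We will use it in the form $p=O(g)$.

\begin{prop}\label{multiplicity}
Every nonzero $D\in k[x,y]$ satisfies
\[\sum_{\alpha\in\Sigma}\mult_{(\alpha,\alpha^p)}D\leq33\,p^{2/3}\deg D.\]
\end{prop}

\begin{proof}
Both sides are additive under products, so we may assume that $D$ is irreducible of degree $d\geq 1$. Let $\mu_1,\dots,\mu_n$ be the nonzero multiplicities in the sum. Then $n\leq p$, and $n\leq32dp^{2/3}$ by Lemma \ref{stepanov}. The genus formula for plane curves gives $\sum\mu_i(\mu_i-1)\leq(d-1)(d-2)$. By the Cauchy--Schwarz inequality, $\sum(\mu_i-1)\leq d\sqrt p$. Adding $n$ gives the result.
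\end{proof}

\section{Proofs of the Main Theorems}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{main}]
Each noncuspidal point $\overline Q$ of $\X$ contributes
\[\bigl((x-j(Q))(x-j(w_pQ))\bigr)^{\wt(\overline Q)}\]
to $\cF_p(x)$, whether or not $w_p$ fixes $Q$. We group the points $\overline Q$ by their reductions in $\cX_k^+$. Below, polynomials are reduced modulo the maximal ideal of the ring of integers of $\C_p$.

First consider a smooth point $x=\beta$, with $\beta\in k\setminus\Sigma$. Its completed local ring is a power series ring in one variable over $R$. By \eqref{reduction} and the Weierstrass preparation theorem, the points reducing to it have total weight $\ord_\beta W_p$. By (i), their contribution is integral and reduces to
\[\bigl((x-\beta)(x-\beta^p)\bigr)^{\ord_\beta W_p}.\]
Since $W_p\in\F_p[x]$, the product over all such $\beta$ is $\prod_{\beta\notin\Sigma}(x-\beta)^{2\,\ord_\beta W_p}$.

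Next, by Lemma \ref{roots}, the contribution of the nodes is integral and reduces to
\[\prod_{\alpha\in\Sigma}(x-\alpha)^{2r_\alpha}=S(x)^{g(g-1)}\prod_{\alpha\in\Sigma}(x-\alpha)^{2\,\ord_\alpha W_p}.\]

Finally, the noncuspidal Weierstrass points reducing to the cusp are the points $q=q_i$ of Lemma \ref{cusp}, listed according to weight. Writing $j$ as a series in $q$, their contribution is
\[C(x)=\prod_{i=1}^{d_\infty}(x-j(q_i))(x-j(q_i^p)).\]
Since $qj(q)\in1+q\Z[[q]]$, the polynomial $(\prod_i q_i)^{p+1}C(x)$ is integral and reduces to $1$. Write $\prod_i q_i=p^{\nu_p}\varepsilon$ with $\varepsilon\in\Z_p^\times$. Then $p^{(p+1)\nu_p}C(x)$ is integral and reduces to $\overline\varepsilon^{\,-(p+1)}=\overline\varepsilon^{\,-2}$. Multiplying the three contributions proves the integrality of $\cF_p^*$ and the congruence.

Lemma \ref{cusp} gives $W_p\neq0$ and the bound on its degree. It also shows that $d_\infty=0$ if and only if $\nu_p=0$, which is the equivalence of (b) and (d). Since $\cF_p^*$ has nonzero reduction, (b) and (c) are equivalent. Lastly, the reduced echelon basis is obtained by applying the inverse of the matrix $(a_{c_l}(f_i))$ to the basis $(f_i)$. By Lemma \ref{basis}, it is $p$-integral if and only if that inverse is. So (a) and (b) are equivalent.
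\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
Put $\sigma:=p^{-1/6}$. For $0\leq b\leq g$ and $0\leq t\leq1$, set
\[\epsilon_\alpha(b):=\varphi_\alpha(b/g)-\frac{b(g-b)}2,\qquad \rho_\alpha(t):=|N_\alpha(t)-(1-t)g^2|.\]
By Lemma \ref{count}, $\epsilon_\alpha(0)=\epsilon_\alpha(g)=0$. Propositions \ref{sandwich} and \ref{multiplicity} and the bound on $\deg W_p$ give
\begin{equation}\label{averages}
\epsilon_\alpha(b)\geq0,\qquad \sum_{\alpha\in\Sigma}\epsilon_\alpha(b)=O(g^3\sigma^2),\qquad \sum_{\alpha\in\Sigma}m_\alpha\leq g^2.
\end{equation}
We must show that
\begin{equation}\label{goal}
\sum_{\alpha\in\Sigma}\rho_\alpha(t)=O(g^3\sigma).
\end{equation}
This holds at $t=0$ and $t=1$, because $N_\alpha(0)=2r_\alpha$ and $N_\alpha(1)=0$.

Let $\tau:=\lceil g\sigma\rceil/g$, so that $\sigma\leq\tau=O(\sigma)$. Suppose that $t=b/g$ lies in $[\tau,1-\tau]$. By \eqref{potential} and Lemma \ref{roots}, the right derivative of $\varphi_\alpha$ at $t$ is $N_\alpha(t)-r_\alpha$. By concavity,
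\[\frac{\varphi_\alpha(t+\tau)-\varphi_\alpha(t)}\tau\leq N_\alpha(t)-r_\alpha\leq\frac{\varphi_\alpha(t)-\varphi_\alpha(t-\tau)}\tau.\]
Since $\epsilon_\alpha(b\pm g\tau)\geq0$, it follows that
\[\Bigl|N_\alpha(t)-r_\alpha-g^2\bigl(\tfrac12-t\bigr)\Bigr|\leq\frac{g^2\tau}2+\frac{\epsilon_\alpha(b)}\tau.\]
We also have $|r_\alpha-g^2/2|\leq g/2+m_\alpha$. Summing over $\alpha$ and using \eqref{averages} gives \eqref{goal} at $t$.

The points treated so far divide $[0,1]$ into intervals of length $O(\sigma)$. Each $N_\alpha$ is nonincreasing, so \eqref{goal} holds for all $t$. For the last assertion, note that $v(\widehat S(\xi))=v(\xi-\ha)$ whenever the right side is positive. This accounts for at least $2g^2(g-1)$ of the at most $2(g^3-g)$ roots of $\cF_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Write $\cF_p^*(\ha+X)=\sum_i d_{\alpha,i}X^i\in R[X]$. The polynomial $\widehat S$ is monic, and its factors $x-\ha$ generate pairwise comaximal ideals of $R[x]$. Hence $\ell_p(n)\geq\ell$ if and only if
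\begin{equation}\label{criterion}
v(d_{\alpha,i})>n(n+1)/2\qquad\text{for all $\alpha\in\Sigma$ and $0\leq i<\ell$}.
\end{equation}
Since $\cF_p^*$ has nonzero reduction, Lemma \ref{roots} determines the relevant part of the Newton polygon. For $0\leq t\leq1$ it gives
\[\min_i\bigl(v(d_{\alpha,i})+it\bigr)=\sum_{i=1}^{2r_\alpha}\min(t,t_i)=\varphi_\alpha(t)+r_\alpha t,\]
and the minimum is attained at $i=N_\alpha(t)$. Taking $t=b/g$ and rearranging, we get
\begin{equation}\label{newton}
v(d_{\alpha,i})\geq\frac{b(b-1)}2+\epsilon_\alpha(b)+\frac bg\bigl(m_\alpha+g(g-b)-i\bigr),
\end{equation}
with equality for $i=N_\alpha(b/g)$. The case $b=n+1$ gives \eqref{criterion} with $\ell=g(g-1-n)$. This proves the lower bound.

For the upper bound, \eqref{averages} and \eqref{goal} provide an absolute constant $K\geq2$ with the following property: for each $0\leq b\leq g$ there is an $\alpha\in\Sigma$ with
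\[\epsilon_\alpha(b)/\sigma+\rho_\alpha(b/g)+m_\alpha\leq Kg^2\sigma.\]
Take $b:=\max(0,\lfloor n-Kg\sigma\rfloor)$, choose such an $\alpha$, and let $i:=N_\alpha(b/g)$. If $b=0$, the equality in \eqref{newton} gives $v(d_{\alpha,i})=0$. If $b>0$, it gives
\[v(d_{\alpha,i})\leq\frac{b^2}2+Kg^2\sigma^2+Kbg\sigma\leq\frac{(b+Kg\sigma)^2}2\leq\frac{n^2}2.\]
In both cases \eqref{criterion} fails for $\ell=i+1$. Therefore
\[\ell_p(n)\leq i\leq g(g-b)+Kg^2\sigma=g(g-1-n)+O(g^2\sigma).\qedhere\]
\end{proof}

\section{The example for $X_0^+(149)$}\label{exsec}

We now prove Theorem \ref{counter}. For $p=149$ we have
\[S_{149}^{(l)}(x)=x(x-12)(x-30)(x-62)(x-68)(x-74)(x-103),\]
and $S_{149}^{(q)}=s_1s_2s_3$, where
\[s_1=x^2-21x+18,\qquad s_2=x^2+18x+22,\qquad s_3=x^2-35x+105.\]
Indeed, these ten factors are, in order, the reductions of the Hilbert class polynomials of discriminants
\[-3,\ -11,\ -27,\ -12,\ -163,\ -43,\ -8,\ -32,\ -48,\ -52.\]
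The prime $149$ is inert in each of the corresponding fields, so their $13$ distinct roots are supersingular. There are no others, since $\deg S_{149}=13$. The $s_i$ are irreducible, so $g=3$.

Over $\F_{149}$ we compute
\begin{align*}
W_{149}(x)&=-2\det\bigl(s_i^2,\ s_is_i',\ (s_i')^2-s_i\bigr)_{1\leq i\leq3}\\
&=20(x^6+20x^5+57x^4+109x^3+142x^2+4x+91)\\
&=20(x-30)(x^5+50x^4+67x^3+33x^2+89x+141).
\end{align*}
The root $30$ is easily checked by hand. Modulo $X^3$, the three series $s_i(30)/s_i(30+X)$ are
\[1-11X-13X^2,\qquad 1+56X+23X^2,\qquad 1-16X+11X^2,\]
and the determinant of their coefficients is $1788=12\cdot149$.

Since $\deg W_{149}=6=g(g-1)$, Theorem \ref{main} shows that $\wt(\infty)=0$, that there is a good basis, and that $\cF_{149}\equiv(s_1s_2s_3)^6H^2\pmod{149}$ with
\[H(x)=(x-30)(x^5+50x^4+67x^3+33x^2+89x+141).\]
Thus a Weierstrass point of $X_0^+(149)$ reduces to the supersingular $j$-invariant $30\in\F_{149}$. This proves Theorem \ref{counter}. \qed

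\begin{note}
For $p=67$ one has $s_1=x^2+8x+45$ and $s_2=x^2+44x+24$. Then $W_{67}=s_2s_1'-s_1s_2'=36(x^2+10x+62)$. This agrees with the polynomial $H(x)$ that Treneer computed from $q$-expansions in \cite[Section 7]{Tre}.
\end{note}

\end{document}
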